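# Obviously strategy-proof allocation of objects on a line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the allocation of indivisible objects among agents with single-peaked preferences. On the unrestricted domain, the rules satisfying *efficiency* and *obvious strategy-proofness* are known. On the single-peaked domain, they have been characterized for housing markets, where each agent owns an object and *individual rationality* is imposed. We characterize them for any number of agents, at least as many objects, and any set of existing tenants, including none. They are the rules implemented by two kinds of moves, offers and skips, subject to explicit conditions on intervals of objects. These conditions never lead to a dead end.

## 1 Introduction

We consider the assignment of ordered objects, such as appointment times or offices along a corridor, when money cannot be used. Each agent receives one object and has *single-peaked* preferences along the order. Some agents may already occupy an object. The model includes house allocation, where nobody does, and the housing market of Shapley and Scarf (1974), where everybody does and no object is vacant. It also includes the mixed problems of Abdulkadiroğlu and Sönmez (1999).

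A *rule* chooses an allocation for each preference profile. *Efficiency* excludes Pareto improvements, and *individual rationality* protects existing tenants from losing. *Obvious strategy-proofness*, due to Li (2017), asks for a dynamic implementation in which the worst consequence of a truthful answer is always at least as good as the best consequence of a false one.

On the unrestricted domain of strict preferences, these requirements are well understood. Bade and Gonczarowski (2017) show that the efficient and obviously strategy-proof rules are those of *sequential barter with lurkers*. Mandal and Roy (2022) characterize the non-bossy ones, and Pycia and Troyan (2023) describe obviously strategy-proof games on rich domains. In housing markets with at least three agents, no rule has all three properties (Ma, 1994; Li, 2017).

The single-peaked domain is not rich in the sense of Pycia and Troyan, and it admits other rules. The *crawler* of Bade (2019) has all three properties in housing markets of any size, as does the Designator of Liu and Zeng (2025). Huang and Tian (2024) show that the crawler is the only obviously strategy-proof member of their class of neighborhood mechanisms. The closest result to ours is that of Tamura (2024): in housing markets, a rule has the three properties if and only if it is a *crawler-jumper rule*.

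Which rules are efficient and obviously strategy-proof when agents need not own anything, or when some objects are vacant? To our knowledge, this question has been open.

We answer it without assuming non-bossiness or any other auxiliary axiom. Two moves suffice. An *offer* guarantees an object to an agent and asks whether she takes it or would rather go left or right. A *skip* denies her the objects next to a guarantee and asks whether she still wishes to go on. A move is admissible if no interval becomes overbooked and if skipped objects are spoken for, in a sense defined below. Admissible moves generate exactly the efficient and obviously strategy-proof rules (Theorem 1). Moreover, an admissible move is always available (Theorem 2), so a designer never needs to look ahead.

The housing-market case of Theorem 1 answers the same question as Tamura (2024), and we claim no priority for that case. We know her paper only through its abstract, and our proofs do not use it. We take the notion of a lurker from Bade and Gonczarowski (2017), and the idea of asking for a direction from Bade (2019). Kurashita (2026) determines the objects attainable under the crawler by counting agents and objects in intervals at specially chosen profiles. We use counts of this kind for arbitrary rules. For obvious strategy-proofness in single-peaked voting and division problems, see Arribillaga et al. (2020, 2023).

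Section 2 gives the definitions, Section 3 the results, and Section 4 some final comments. All proofs appear in the appendix.

## 2 Preliminaries

### 2.1 Model

There are $n$ agents, forming a set $N$, and $m\ge n$ objects, forming the line $O=\{1,\dots,m\}$. Intervals such as $[a,b]$ and $(a,b)$ are sets of integers. Agent $i$ has a linear order $R_i$ on $O$, with strict part $P_i$. It is **single-peaked**: on each side of her best object, her **peak**, she prefers objects closer to the peak. Let $\mathcal R$ be the set of these preferences.

Let $R^-(o)$ be the preference with peak $o$ that ranks all objects left of $o$ above all objects right of $o$. Let $R^+(o)$ be the preference with peak $o$ that does the reverse.

An **allocation** gives the agents distinct objects. A **rule** $f$ selects an allocation $f(R)$ for each $R\in\mathcal R^n$. A possibly empty set of agents are **tenants**. Each tenant $i$ has an endowment $\omega_i$, and endowments are distinct.

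### 2.2 Properties of rules

**Efficiency:** For each $R$, no allocation Pareto dominates $f(R)$ at $R$.

**Individual rationality:** For each $R$ and each tenant $i$, $f_i(R)\mathrel{R_i}\omega_i$.

A **mechanism** is a finite rooted tree in which each node $h$ carries a set $T(h)=\prod_iT_i(h)$ of profiles. The root carries $\mathcal R^n$. At each nonterminal node one agent $i$ moves. Her answers partition $T_i(h)$ among the children, and the other agents' sets do not change. A move with a single answer is allowed. Each terminal node carries an allocation. The mechanism **implements** the rule that selects this allocation at the profiles of that node.

**Obvious strategy-proofness:** The rule $f$ is implemented by a mechanism with the following property. If $i$ moves at $h$, and $R_i,R_i'\in T_i(h)$ give different answers, then
$$
f_i(R_i,R_{-i})\mathrel{R_i}f_i(R_i',R_{-i}')\quad\text{for all }R_{-i},R_{-i}'\in T_{-i}(h).\tag{1}
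$$

For deterministic rules, this is the standard equivalent form of Li's definition (Bade and Gonczarowski, 2017; Ashlagi and Gonczarowski, 2018; Mackenzie, 2020). It implies *strategy-proofness*: no agent gains by misreporting.

### 2.3 Offers and skips

A **position** $p$ records what each agent has revealed and what she has been promised. Each agent is either settled or active.

A **settled** agent $i$ is promised an object $x_i$ and has reported her entire preference. Her set $T_i$ consists of this preference.

An **active** agent $i$ has data $(l_i,u_i,v_i,r_i)$ with
$$
0\le l_i<u_i\le v_i<r_i\le m+1 .
$$
We omit the subscript when the agent is clear. The interval $[u,v]$ is her **window**. If $l\ge1$, then $l$ is her **left guarantee**; otherwise $u=1$. If $r\le m$, then $r$ is her **right guarantee**; otherwise $v=m$.

Her set $T_i$ consists of the preferences that satisfy $u\mathrel{P_i}l$ if $l$ is a guarantee, and $v\mathrel{P_i}r$ if $r$ is a guarantee. She is promised an object that is a guarantee or lies in her window, and that is at least as good as each guarantee.

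Write $T(p)=\prod_iT_i$. At the initial position, each agent is active with data $(0,1,m,m+1)$. An active agent may be given either of the following moves.

**Offer of $y\in[u,v]$.** She says where her favorite object in the window lies.

1. If it is $y$, she settles at $y$.
2. If it is left of $y$, her data become $(l,u,y-1,y)$.
3. If it is right of $y$, her data become $(y,y+1,v,r)$.

**Left skip to $w\in(u,v]\cup\{r\}$.** This move requires a left guarantee. It **bars** the interval $(l,w)$.

1. If $w\le v$, she compares $l$ with $w$. She settles at $l$ if she prefers $l$. Otherwise her data become $(l,w,v,r)$.
2. If $w=r$, she settles at her best guarantee.

A right skip is the mirror image. An agent who settles reports her preference as part of her answer. By single-peakedness, the sets $T_i$ of the resulting positions partition her previous set.

An **offer-and-skip mechanism** starts at the initial position and makes such moves until all agents are settled. The choice of move may depend on the entire history. Each move settles an agent or shrinks her window, so each agent moves at most $m$ times.

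### 2.4 Admissible moves

The **base** of a settled agent is $\{x_i\}$. An active agent has one base for each guarantee: her **left pair** $\{l,u\}$ and her **right pair** $\{v,r\}$. A position is **feasible** if, for each interval $I\subseteq O$, at most $|I|$ agents have a base contained in $I$.

The **span** of an active agent is $(l,r)$. The span of a settled agent is the interval of objects that she weakly prefers to $x_i$. An active agent with $u=v$ is a **lurker**. An agent **holds** $o$ if she is settled at $o$ or is a lurker with window $\{o\}$.

An interval $Z=(a,b)$, with $0\le a<b\le m+1$, is **interior** if $a\ge1$ and $b\le m$. It is **closed** in either of two cases:

- $Z$ is interior, and each object in $Z$ is held by an agent whose span lies in $Z$.
- $Z$ is not interior, and at least $|Z|$ agents have their spans in $Z$.

It is **closed for $i$** if this remains true without counting agent $i$.

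A move of agent $i$ is **admissible** if each resulting position is feasible and, when the move is a skip, the barred interval is closed for $i$. An offer-and-skip mechanism is admissible if all its moves are. Both conditions involve only the current position and the proposed move.

## 3 Result

We first show how admissible moves produce two familiar allocations.

**Example 1** (*The crawler and top trading cycles*). Let $n=m=3$ and $\omega_i=i$ for each $i$. Suppose that the peaks are $3,3,1$. Offer each agent her endowment. Agents 1 and 2 answer "right" and agent 3 answers "left." Their pairs are $\{1,2\}$, $\{2,3\}$, and $\{2,3\}$.

Offering object 2 to agent 1 is not admissible now. If she accepted, three agents would have a base in $[2,3]$. Instead, offer agent 3 object 2 and then object 1, at which she settles. Next offer object 2 to agent 1, who answers "right."

Agents 1 and 2 now both have the pair $\{2,3\}$. Either may be offered object 3, after which the other skips it and settles at 2. Choosing agent 2 gives the crawler allocation $(2,3,1)$. Choosing agent 1 gives the top trading cycles allocation $(3,2,1)$.

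Our main theorem says that all efficient and obviously strategy-proof rules arise from choices of this kind.

**Theorem 1.** *A rule is efficient and obviously strategy-proof if and only if it is implemented by an admissible offer-and-skip mechanism. Such a rule is individually rational if and only if the mechanism can be chosen to begin by offering each tenant her endowment.*

The next theorem shows that the choices are otherwise unconstrained.

**Theorem 2.** *After each sequence of admissible moves, either all agents are settled or an admissible move exists. Opening offers of the tenants' endowments are admissible.*

Thus each way of selecting an admissible move after each history defines an efficient and obviously strategy-proof rule, and these are all such rules.

Skips are used to pass over objects that have already been assigned. The next example shows that they are also needed for unassigned objects.

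**Example 2** (*Skipping an unassigned object*). Let $n=m=3$, with no tenants. Consider the following admissible moves.

1. Agent 1 is offered object 1 and answers "right." She is offered object 3 and answers "left." She is now a lurker with span $\{2\}$.
2. Agent 2 is offered object 1 and answers "right."
3. Agent 2 is given the left skip to 3, which bars $\{2\}$.
4. If agent 2 stays active, agent 3 is offered object 2.

Complete the mechanism by Theorem 2, and let agents 1 and 3 rank the objects $2,1,3$. If agent 2 ranks them $2,1,3$, she settles at 1, and the promise to agent 1 forces her to receive object 2. If agent 2 ranks them $2,3,1$, agent 3 receives object 2.

Now consider any mechanism whose skips bar only objects at which someone has settled. The two rankings of agent 2 give the same answers until someone settles at object 2. They therefore lead to the same recipient of that object. Hence no such mechanism implements this rule.

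## 4 Concluding remarks

We have characterized the efficient and obviously strategy-proof rules for single-peaked preferences, with or without tenants and vacant objects. The only preferences that the proofs construct are $R^-(o)$ and $R^+(o)$. The theorems therefore also hold on each single-peaked subdomain containing these preferences.

Two questions remain. One is to describe which choices of admissible moves give non-bossy rules. The other is to characterize the efficient rules that are merely strategy-proof. Our argument does not extend to them, because it uses (1) to find a move at each position.

## Appendix: Proofs

All definitions are symmetric under reversal of the line, so we give each argument for one side. A rule **respects** a position $p$ if it keeps every agent's promise at every profile in $T(p)$. The following facts are immediate from the definitions.

- **(P1)** For an active agent, $R^-(o)\in T_i$ if $u\le o<r$, and $R^+(o)\in T_i$ if $l<o\le v$.
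- **(P2)** If she has a left pair and her preference is $R^-(u)$, her promise gives her an element of that pair. The same holds for her right pair and $R^+(v)$.
- **(P3)** An agent whose span lies in $(a,m]$, where $a\ge1$, has a base in $[a,m]$ and is promised an object in $[a,m]$.

We begin with sufficiency.

**Lemma 1.** *An admissible offer-and-skip mechanism satisfies (1), and the rule it implements respects each of its positions.*

**Proof.** Terminal positions are feasible, so they define allocations.

After each truthful answer, the new promise implies the old one. An agent who settles obtains her best object among her guarantees and the unbarred part of her window. An agent who answers "left" to $y$ has her peak left of $y$, so she prefers $y$ to the guarantee that it replaces. An agent who stays active after a skip keeps her guarantees and has a smaller window. By backward induction, each position is respected.

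An agent who settles thus obtains the best object to which any answer can lead. An agent who answers "left" to $y$ obtains an object at least as good as $y$. Every other answer leads to an object weakly right of $y$, which is no better than $y$. An agent who stays active after a left skip obtains an object at least as good as $l$, while every other answer leads to $l$. This proves (1). ∎

The **gaps** of an active agent are $(l,u)$ and $(v,r)$. Her nonempty gaps are interior. A feasible position is **regular** if both of the following hold:

- The gaps of each active agent are closed.
- For each settled agent $i$, there are $a<x_i<b$ such that her span lies in $(a,b)$, and both $(a,x_i)$ and $(x_i,b)$ are closed.

We fix such $a,b$ and call $(a,x_i)$ and $(x_i,b)$ her gaps. No agent's span lies in one of her own gaps, so she is never counted for them.

**Lemma 2.** *The initial position is regular, and admissible moves preserve regularity.*

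**Proof.** Initially there are no bases and all gaps are empty. Consider an admissible move of agent $i$ from a regular position.

First consider her own gaps. If she stays active, each is empty, an old gap, or the barred interval, and hence is closed. If she settles at an offered object $y$, her span contains objects left of $y$ only if $y=u$, and these lie in $(l,u)$. The right side is symmetric. If she settles at $l$ after a skip barring $(l,w)$, her span lies in $[l,w)$. So the required gaps exist in each case.

Next, let $Z$ be a gap of another agent for which $i$ was counted.

*Case 1: $Z$ is interior.* Then $i$ is a lurker holding some $o\in Z$. After an offer she is settled at $o$, and her span still lies in $Z$. A skip bars her entire span, which is therefore closed for $i$. Another agent then holds $o$ with span in $(l_i,r_i)\subseteq Z$, and she replaces $i$.

*Case 2: $Z=(a,m+1)$.* Then an agent is settled at $a$. The move can add an object to the span of $i$ only if she settles at a guarantee, and only that object is added. The guarantee lies in $[a,m]$ and differs from $a$ by feasibility. Hence her span still lies in $Z$. ∎

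**Lemma 3.** *If all agents are settled at a regular position, their allocation $x$ is efficient at the reported profile.*

**Proof.** Suppose that $y$ Pareto dominates $x$, and take $i$ with $y_i\ne x_i$. Then $y_i$ lies in a gap $Z$ of $i$. At least $|Z|$ other agents have their spans in $Z$, and $y$ gives each agent an object in her span. So $y$ assigns $|Z|+1$ agents to $Z$, a contradiction. ∎

**Proposition 1.** *Each regular position with an active agent has an admissible move.*

**Proof.** Call an object *taken* if someone is settled at it, and *free* otherwise. An interval $I$ is *full for $i$* if $|I|$ agents other than $i$ have a base in $I$. An object is *blocked for $i$* if it lies in such an interval. We use three facts.

(a) An interval that is full for $i$ contains no base of $i$. This follows from feasibility.

(b) A move of $i$ preserves feasibility if each of her new bases contains an object not blocked for her. Indeed, an interval containing such an object has room for her. In particular, offering her an unblocked object in her window is admissible.

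(c) If one element $y'$ of a pair $\{y,y'\}$ of $i$ is taken, then $y$ is not blocked for $i$.

To prove (c), suppose that $I\ni y$ is full for $i$. Let $J$ be the smallest interval containing $I$ and $y'$. Each object in $J\setminus I$ is $y'$ or lies in the gap between $y$ and $y'$. It is therefore held by an agent other than $i$ with a base in $J$. These holders are distinct. None has a base in $I$, because each base of a holder contains the object she holds. Thus $J$ is full for $i$, contrary to (a).

**Case 1: Some active agent has a taken guarantee.** By (b) and (c), she can be offered the other element of that pair.

From now on, all guarantees are free. This gives a fourth fact.

(d) If $(a,b)$ is interior and closed, and $a$ or $b$ is taken, then all its objects are taken. Otherwise, the free object nearest to the taken endpoint would be held by a lurker whose guarantee on that side is taken.

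**Case 2: Some pair contains a taken object.** Say that agent $i$ has the left pair $\{l,u\}$ and $u$ is taken. By (c), $l$ is not blocked for $i$. Let $b$ be the first free object right of $u$, or $m+1$ if there is none. Then $r\ge b$, and by (d) all objects in $(l,b)$ are taken.

Let $e$ be an agent settled in $(l,b)$. Her left gap is interior. Otherwise $e$ and the agents counted for $(0,x_e)$ would make $[1,x_e]$ full for $i$, and $l$ would be blocked. Here $i$ is not among those counted because $r\ge b>x_e$. By (d), the left gap of $e$ lies in $(l,b)$. So does her right gap if it is interior.

Suppose first that some such $e$ has the right gap $(x_e,m+1)$. Consider the agents settled in $(l,x_e]$ together with those counted for this gap. They are at least $m-l$ agents other than $i$, each with her span and a base in $(l,m]$. Hence $(l,m+1)$ is closed for $i$, and $(l,m]$ is full for $i$. By (a), $i$ has no right pair, so $r=m+1$. The left skip to $r$ is admissible by (b).

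Otherwise, each agent settled in $(l,b)$ has her span in $(l,b)$, so this interval is closed for $i$. If $b\le v$, the left skip to $b$ is admissible by (b). If $b>v$, then $v$ is taken, and $b=r$ by (d). If $r$ is a guarantee, it is not blocked for $i$ by (c). So the left skip to $r$ is admissible.

From now on, all pairs consist of free objects.

**Case 3: A gap of an active agent contains a free object.** Its holder is a lurker with two guarantees. Among all lurkers with two guarantees, choose $j$ with a shortest span, and let $o$ be the object she holds. Her gaps contain no free object, since its holder would have a shorter span.

Suppose that an interval $I\ni o$ is full for $j$. By (a), it contains neither guarantee of $j$. Hence $o$ is its only free object, and it contains no pair. Only agents settled in $I\setminus\{o\}$ have bases in $I$, so $I$ is not full. Therefore offering $o$ to $j$ is admissible.

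**Case 4: Each pair consists of two consecutive free objects.** Suppose that no two agents share a pair. An interval with $s\ge1$ free objects then contains pairs of at most $s-1$ agents. Hence no free object is blocked. Each active agent has a free object in her window: an element of a pair if she has one, and otherwise any free object, which exists since $m\ge n$. Offer it to her.

Now suppose that $j$ and $k$ share $\{z,z'\}$, where $z<z'$. By symmetry, assume that it is the left pair of $j$. We can offer $z'$ to $j$ unless it lies in an interval $I$ that is full for her. By (a), $z\notin I$. After dropping taken objects from its left end, we may assume that $I$ starts at $z'$.

The interval $I$ contains a pair of $k$. Otherwise, extending $I$ to $z$ would add both $j$ and $k$ but only one free object, contrary to feasibility. Consequently, $\{z,z'\}$ is also the left pair of $k$.

If $z'$ is blocked for $k$ as well, the same argument gives an interval $I'$ that starts at $z'$, is full for $k$, and contains a pair of $j$. One of $I$ and $I'$ contains the other, which contradicts (a). Thus $z'$ can be offered to $j$ or to $k$. ∎

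We turn to necessity. For the rest of the appendix, fix an efficient and obviously strategy-proof rule $f$.

Suppose that $f$ respects $p$, and let $i$ be active. Let $X_i$ be the set of objects that she receives at profiles in $T(p)$. Her **menu** at $R_{-i}\in T_{-i}(p)$ consists of her guarantees and the objects $f_i(R_i',R_{-i})$ with $R_i'\in T_i$. By strategy-proofness and her promise, she receives her best object in the menu.

An offer of $y$ is **valid** if $y$ belongs to all her menus. A skip is **valid** if it bars no object in $X_i$. After a valid move, $f$ respects each resulting position. For an offer, her assignment is at least as good as $y$, so it equals $y$ or lies on the side she reports. For a skip, an agent who settles at a guarantee prefers it to every other object in $X_i$.

**Lemma 4.** *If $f$ respects $p$, then $p$ is feasible.*

**Proof.** Fix an interval $I$. For each active agent with a pair in $I$, choose the preference in (P2) for that pair. Every agent with a base in $I$ then receives an object in $I$. ∎

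**Lemma 5.** *If $f$ respects $p$ and some agent is active, then a valid move exists.*

**Proof.** Suppose not. Fix an active agent $i$, and let $Y=X_i\cap[u,v]$. Since no skip is valid, $u\in Y$ if she has a left guarantee, and $v\in Y$ if she has a right guarantee. Thus $Y$ is nonempty. Each preference in $T_i$ ranks its favorite element of $Y$ above her guarantees. Since no offer is valid, each $y\in Y$ belongs to some menus but not to all. In particular, $f$ is not constant on $T(p)$.

Call two preferences in $T_i$ *linked* if (1), in at least one direction, fails for them at some $R_{-i},R'_{-i}\in T_{-i}(p)$. Two distinct preferences with the same favorite $y\in Y$ are linked, since one sometimes receives $y$ and the other sometimes does not.

Let $y<y'$ be consecutive elements of $Y$, and take a menu without $y'$.

- If it contains $y$, then $R^-(y')$ receives $y$ there. This is the peak of $R^+(y)$, which does not always receive it.
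- If it does not contain $y$, then $R^+(y)$ receives an object that it ranks below $y'$. But $R^-(y')$ sometimes receives $y'$.

In either case, $R^+(y)$ and $R^-(y')$ are linked. Hence any two preferences in $T_i$ are joined by a chain of links.

Take a mechanism that implements $f$ and satisfies (1). Let $h$ be its last node with $T(p)\subseteq T(h)$. It is not terminal, because $f$ is not constant on $T(p)$. The agent moving at $h$ therefore has two preferences in $T_i(p)$ that give different answers, so she is active at $p$. But linked preferences must give the same answer, a contradiction. ∎

The next two lemmas do not assume regularity.

**Lemma 6.** *Suppose that $f$ respects $p$ and that the left skip of $i$ to $w$ is valid. Let $l=l_i$, and let $G$ be the set of agents other than $i$ whose spans lie in $(l,m]$. Then at least one of the following holds:*

*(A) $|G|\ge m-l$.*

*(B) Each object in $(l,w)$ is held by a member of $G$.*

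**Proof.** Using (P1), choose the following profile.

- Agent $i$ has $R^-(w-1)$.
- Each active $j\in G$ has $R^+(v_j)$.
- Each other active agent $j$ has $R^+(l_j+1)$. Her peak is at most $l$, since $l_j<l$.

Agent $i$ receives $l$ and prefers each object in $(l,w)$ to it.

Suppose that an agent outside $G\cup\{i\}$ receives an object $z>l$. Then she prefers each object in $[l,z)$ to $z$. For an active agent, this follows from her peak. For a settled agent, it holds because her span contains $z$ and an object at most $l$. By efficiency, each object in $(l,w)$ is therefore assigned to a member of $G$.

Suppose that one of these objects, $z$, goes to an active agent without a right guarantee. Her peak is $m$. By efficiency again, each object right of $z$ is assigned to a member of $G$. This gives (A).

Otherwise, let $J\subseteq G$ be the set of recipients of $(l,w)$. By (P2), each active $j\in J$ receives an object $z_j\ge v_j$. Change the preference of each such $j$ to $R^-(u_j)$. Agent $i$ still receives $l$. By (P2), each active $j\in J$ now receives an object $z_j'$ with
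$$
l<z_j'\le u_j\le v_j\le z_j .
$$
Settled agents keep their objects. Thus $J$ again receives exactly $(l,w)$, and none of its members has moved right. Comparing the sums of their objects shows that none has moved at all. Hence $u_j=v_j=z_j$ for each active $j\in J$, which gives (B). ∎

**Lemma 7.** *Suppose that $f$ respects $p$. Let $i$ have the left pair $\{l,w\}$, and let another agent $j$ be a lurker holding $w$ with $l_j>l$. Then $w\notin X_i$.*

**Proof.** Take a counterexample in which the sum of the window sizes is smallest. By strategy-proofness, $i$ receives $w$ at some $R\in T(p)$ with $R_i=R^+(l+1)$. Take a valid move, which exists by Lemma 5. Let $p'$ be the resulting position that contains $R$. If the mover is neither $i$ nor $j$, then $p'$ is a smaller counterexample.

Suppose that $i$ moves. A valid skip cannot bar $w$, so it is a right skip that leaves $w$ in her window. After such a skip, or after an offer of $y>w$, she remains active at $R_i$ with the same left pair. Again $p'$ is a smaller counterexample.

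If instead she is offered $w$, then with preference $R_i$ she receives $w$ at every profile of the others. Give $j$ the preference $R^-(w)$. By (P2), $j$ receives $l_j\in(l,w)$. Agents $i$ and $j$ would both gain by swapping, contrary to efficiency.

Suppose that $j$ moves. An offer of $w$ is not valid, since it would give her $w$ at $R$. So the move is a skip barring $(l_j,r_j)$. Apply Lemma 6 to $j$. Agent $i$ is not in the corresponding set $G$, because her span contains $l+1\le l_j$.

Under (A), $G\cup\{j\}$ has at least $m-l_j+1$ members. By (P3), they receive all of $[l_j,m]$ at $R$, including $w$. This is impossible.

Under (B), some $j'\in G$ holds $w$. She is not settled, because $i$ receives $w$ at $R$. Hence she is a lurker with $l_{j'}\ge l_j>l$, and $p'$ is a smaller counterexample. ∎

**Proposition 2.** *Suppose that $f$ respects a regular position $p$. Let $i$ be active with data $(l,u,v,r)$, where $l\ge1$ and $u\notin X_i$. Let $w$ be the smallest element of $X_i\cap[u,v]$, or $w=r$ if there is none. Then $(l,w)$ is closed for $i$.*

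**Proof.** The left skip to $w$ is valid, so Lemma 6 applies. If $w=m+1$, each of its alternatives gives $|G|\ge m-l$, as required.

Assume that $w\le m$. There is a profile $R^*\in T(p)$ at which $i$ has preference $R^+(l+1)$ and receives $w$. If $w=r$, this preference receives $w$ at every profile of the others. We first prove the following claim.

$(*)$ *If $j\ne i$ holds $w$, then $j$ is active and $l_j\le l$.*

She is not settled, since $i$ receives $w$ at $R^*$. Suppose that $l_j>l$. If $w\le v$, apply Lemma 7 to the position at which $i$ stays active after the skip to $w$. That position contains $R^*$, a contradiction. If $w=r$, give $j$ the preference $R^-(w)$ and keep $R_i^*$. Then $i$ receives $w$, $j$ receives $l_j$, and both would gain by swapping. This proves $(*)$.

**Case 1: Alternative (B) holds.** Let $j\in G$ hold $z\in(l,w)$. We show that her span lies in $(l,w)$. If it does not, it contains $w$, so $w$ lies in her right gap $(z,b)$. Agent $i$ is not counted for this gap, since her span contains $l+1\le z$.

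If the gap is interior, $w$ is held by an agent whose span lies in $(z,b)$. As $z>l$, this contradicts $(*)$. Otherwise, $j$ is settled at $z$, and at least $m-z$ agents other than $i$ have their spans in $(z,m]$. By (P3), they receive all of $(z,m]$ at $R^*$, including $w$. This is again a contradiction. Hence $(l,w)$ is closed for $i$.

**Case 2: Alternative (A) holds and $w=r$.** Apply the mirror image of Lemma 6. If its alternative (B) holds, the mirror image of Case 1 gives the conclusion.

Otherwise, the set $G'$ of agents other than $i$ with spans in $[1,r)$ has at least $r-1$ members. Since $n\le m$,
$$
|G\cap G'|\ge(m-l)+(r-1)-(n-1)\ge r-l .
$$
Each member of $G\cap G'$ has a base in $[l,r-1]$, and so does $i$. This interval has only $r-l$ objects, contrary to feasibility.

**Case 3: Alternative (A) holds and $w\le v$.** It suffices to find an agent other than $i$ with the left pair $\{l,w\}$. Then $(l,w)$ is a gap of that agent and hence is closed. Agent $i$ is not counted for it, because her span contains $w$.

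Suppose that some active $k\in G$ has $l_k<w<u_k$. By regularity, $w$ is held by an agent $j$ with span in $(l_k,u_k)\subseteq(l,m]$. We have $j\ne i$, since $u<w\le v$ implies that $i$ is not a lurker. By $(*)$, $j$ is a lurker with $l_j=l$. Her left pair is $\{l,w\}$.

Suppose that there is no such $k$. Let $G_1$ consist of the members of $G$ who are settled in $(l,w]$ or are active with $u_k\le w$. Each member of $G_2=G\setminus G_1$ is settled right of $w$ or has a left guarantee at least $w$. At $R^*$, the members of $G_2$ receive objects in $(w,m]$. Thus $|G_2|\le m-w$, and (A) gives $|G_1|\ge w-l$.

Now give $i$ the preference $R^-(u)$, and give each active $k\in G_1$ the preference $R^-(u_k)$. Agent $i$ receives $l$, and by (P2) the members of $G_1$ receive objects in $(l,w]$. Therefore $|G_1|=w-l$, $|G_2|=m-w$, and some $k\in G_1$ receives $w$. By $(*)$ she is active, so $u_k=w$.

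At $R^*$, agent $i$ receives $w$ and $G_2$ receives all of $(w,m]$. Hence $k$ receives an object left of $w$, which by her promise is $l_k$. She prefers $w$ to $l_k$. If $l_k>l$, then $i$ prefers $l_k$ to $w$, contrary to efficiency. Thus the left pair of $k$ is $\{l,w\}$. ∎

**Proof of Theorem 1.**

**Sufficiency.** The rule implemented by an admissible offer-and-skip mechanism is obviously strategy-proof by Lemma 1. It is efficient by Lemmas 2 and 3.

**Necessity.** Let $f$ be efficient and obviously strategy-proof. We construct a mechanism whose positions are regular and respected by $f$. The initial position has both properties.

Consider such a position with an active agent. If a valid offer exists, use it. Otherwise a valid skip exists by Lemma 5, say a left skip of agent $i$. Then $u_i\notin X_i$, and we use the skip in Proposition 2. It is valid, and its barred interval is closed for $i$.

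In both cases, $f$ respects the resulting positions, which are feasible by Lemma 4. The move is therefore admissible, and the resulting positions are regular by Lemma 2. The construction ends because windows shrink. Since $f$ respects the terminal positions, the mechanism implements $f$.

**Individual rationality.** A tenant who is offered her endowment receives an object at least as good, by Lemma 1. Conversely, suppose that $f$ is individually rational. Before tenant $i$ has moved, $\omega_i$ belongs to each of her menus, since she receives it when it is her peak. The offers of the endowments are therefore valid, and the construction above can begin with them. ∎

**Proof of Theorem 2.** The first statement follows from Lemma 2 and Proposition 1. During the opening offers, each base of a tenant contains her endowment, and no other agent has a base. Endowments are distinct, so all these positions are feasible. ∎
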